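\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\NN}{\mathcal N}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{ques}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[The Geometric Pisot Conjecture]{The Geometric Pisot Conjecture: a Proof in Genus Three and Counterexamples in Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, B\'edaride, Hooper and Hubert conjectured that the unstable flow of a pseudo-Anosov map with Pisot expansion factor is measurably conjugate to a linear flow on a torus. We prove this for every genus $3$ translation surface and every cubic expansion factor, using the action of the map on the homology of an abelian cover. We then show that the conjecture fails in higher genus, even after the obvious obstruction from coverings is removed. It fails for the Arnoux-Yoccoz surface of each even genus, and there are cubic examples for which no flat quotient, orientable or not, has pure discrete spectrum.
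\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

\subsection{Pisot directions} Let $S$ be a compact translation surface of genus $g\ge2$. Let $\rho:S\to S$ be an affine pseudo-Anosov map whose expansion factor $\beta$ has degree $d$, and let $\phi_t$ be the unit speed flow in its unstable direction. By Solomyak~\cite{So}, $\phi_t$ is weak mixing unless $\beta$ is Pisot. In the Pisot case, Athreya-B\'edaride-Hooper-Hubert~\cite[Theorem 1.8]{ABHH} showed that the eigenfunctions are continuous and assemble into a surjection
$$\Psi:S\to\TT^d,$$
which takes $\phi_t$ to an irrational linear flow and $\rho$ to a hyperbolic automorphism. Thus $\phi_t$ has pure discrete spectrum exactly when $\Psi$ is a measurable isomorphism. Their \emph{Geometric Pisot Conjecture} (see also~\cite[Question C.8]{ABHH}) predicts that it always is.

\paragraph*{\bf Coverings} Some restriction is needed. If $S$ covers another such surface and has the same absolute periods, then $\Psi$ factors through the covering. This is what happens when $d=2$. We therefore assume $d\ge3$, and regard the conjecture as saying that coverings are the only obstruction.

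\subsection{Genus three} The lowest genus in which $d\ge3$ occurs for a Pisot number is $3$, and in this genus every cubic expansion factor is Pisot~\cite[Lemma 5.1, Corollary 5.2]{ABHH}. Our main result settles this case.

\begin{Theorem}\label{thm:three}
Let $\rho$ be an affine pseudo-Anosov map of a genus $3$ translation surface, with expansion factor of degree $3$. Then $\Psi:S\to\TT^3$ is a measurable isomorphism. In particular, the unstable and stable flows have pure discrete spectrum.
\end{Theorem}

\paragraph*{\bf Earlier results} The conclusion was known for the genus $3$ Arnoux-Yoccoz map and some of its Arnoux-Rauzy relatives~\cite{Ar,ACFH}, and was checked by computer for one direction on the double heptagon~\cite[Appendix C]{ABHH}. Theorem~\ref{thm:three} also covers, for example, the infinite family of Do-Schmidt~\cite{DS} and all Pisot directions on the double heptagon and the regular $14$-gon. Barge-Kwapisz~\cite{BK2} proved almost everywhere injectivity, up to coverings, for the map to the larger torus built from the conjugates of both $\beta$ and $\beta^{-1}$. That map does not linearize the flow. The Pisot substitution conjecture~\cite{ABBLS} does not cover our setting either: the substitutions which code $\phi_t$ are reducible, and have at least $d$ expanding eigenvalues.

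\paragraph*{\bf The abelian cover} Make the unstable direction horizontal. Let $\Gamma\subset\R$ be the group of horizontal absolute periods, $\hat S\to S$ the corresponding $\Gamma$-cover, and $h:\hat S\to\R$ the horizontal coordinate.

\begin{Cor}\label{cor:three} In the setting of Theorem~\ref{thm:three}:
\begin{enumerate}
\item Almost every level set of $h$ is a single curve.
\item If $T$ is the first return map of the stable flow to a horizontal segment $J$, then the $T$-orbit of almost every $x\in J$ is all of $(x+\Gamma)\cap J$.
\item For every vertical speed, the prism flow over $\phi_t$ on $S\times\R/\Z$ is measurably conjugate to a linear flow on $\TT^4$.
\end{enumerate}
\end{Cor}

\noindent Statements like (1) were proved for particular triply periodic surfaces by Skripchenko~\cite{Sk}, in connection with Novikov's problem. Lattice-filling orbits as in (2) were studied for the Arnoux-Yoccoz map in~\cite{LPV}.

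\subsection{A criterion in every genus} Let $\Lambda=\Z[\Gamma]$, let $\K$ be its field of fractions, and put $\HH=H_1(\hat S;\Z)\otimes_\Lambda\K$. This is a $\K$-vector space of dimension $2g-2$ on which $\rho$ acts semilinearly. The action is an algebraic form of the twisted cocycle of Bufetov-Solomyak~\cite{BS} and Forni~\cite{Fo}.

\begin{Theorem}\label{thm:criterion}
Suppose $\beta$ is Pisot of degree $d\ge3$. If $\Psi$ is not a measurable isomorphism, then $\HH$ has a $\rho$-invariant subspace $\UU$ with $d-1\le\dim\UU\le 2g-4$. In particular, the conjecture holds whenever $\rho$ acts irreducibly on $\HH$.
\end{Theorem}

\subsection{Counterexamples} It is natural to expect Theorem~\ref{thm:three} to extend to all maps of maximal degree $d=g$. It does not.

\begin{Theorem}\label{thm:even}
Let $g\ge4$ be even, and let $S$ be the Arnoux-Yoccoz surface of genus $g$, whose expansion factor is Pisot of degree $g$. Then $S$ is not a non-trivial translation covering, but one of the two invariant flows of the Arnoux-Yoccoz map does not have pure discrete spectrum.
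\end{Theorem}

\paragraph*{\bf Flat quotients} The flow in Theorem~\ref{thm:even} descends to a non-orientable surface, which suggests enlarging the class of coverings. Call a finite branched covering $q:S\to S'$ a \emph{flat quotient} if $S'$ is a closed flat surface with cone points, and both its transition maps and $q$ have the local form $(u,s)\mapsto(u+a,\pm s+b)$. The identity is allowed. The horizontal flow descends to any flat quotient. This larger class does not rescue the conjecture.

\begin{Theorem}\label{thm:tribo}
For every $r\ge3$ there is a translation surface of genus $2r+1$ with a pseudo-Anosov map whose expansion factor is a power of the Tribonacci number, such that almost every fiber of $\Psi$ has at least $r$ points, and the horizontal flow has pure discrete spectrum on no flat quotient.
\end{Theorem}

\noindent In genus $5$ there are unbranched double covers of genus $3$ examples with the same group $\Gamma$. So among the genera $g\ge3$, only $g=3$ has no counterexample with $d\ge3$. We do not know whether the mechanism of Theorem~\ref{thm:even} is the only one in maximal degree.

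\begin{ques}
If $d=g\ge4$ and $S$ has no non-trivial flat quotient, is $\Psi$ a measurable isomorphism?
\end{ques}

\paragraph*{\bf Organization} In \S\ref{sec:cover} we show that a typical fiber of $\Psi$ has one point on each component of a level set of $h$. In \S\ref{sec:sheets} we use this to build many cycles which have zero intersection with every component. In \S\ref{sec:growth} we compare growth rates under $\rho$ and prove Theorem~\ref{thm:criterion}, and in \S\ref{sec:three} we prove Theorem~\ref{thm:three}. The counterexamples, in \S\ref{sec:even} and \S\ref{sec:tribo}, use only \S\ref{sec:cover}.

\section{The abelian cover and the fibers of $\Psi$}\label{sec:cover}

\subsection{Notation} From now on $\beta$ is Pisot of degree $d\ge3$. After a linear change of coordinates and passing to a power, $D\rho=\operatorname{diag}(\beta,\beta^{-1})$ with $\beta>1$, and $\rho$ fixes all zeros and separatrices. Write the one-form as $\eta^u+i\eta^s$, so that $\Gamma=\eta^u(H_1(S;\Z))$. We use the following standard facts~\cite{FLP,ABHH}. The map $\rho$ is ergodic, and $\beta$ is a unit and a simple eigenvalue on $H^1(S;\R)$. The horizontal and vertical flows have no saddle connections and are uniquely ergodic. The same holds on each connected finite unbranched cover, since a power of $\rho$ lifts.

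Let $V\subset H^1(S;\R)$ be the smallest rational subspace containing $\eta^u$. The eigenvalues of $\rho^*$ on $V$ are the conjugates of $\beta$. Since $\beta$ is Pisot and $d\ge3$, no two of them have product $1$. Hence $V$ is isotropic for the intersection form.

\paragraph*{\bf Lifting $\Psi$} By~\cite[Theorem 3.1 and \S3.1]{ABHH}, the cohomology classes of the eigenfunctions are the integer points of $V$, which form the group $\operatorname{Hom}(\Gamma,\Z)$. So the target of $\Psi$ is $(\Gamma\otimes\R)/\Gamma$. Write $\Gamma\otimes\R=\R\times E$, with $\Gamma$ embedded as a lattice by $\gamma\mapsto(\gamma,\gamma^*)$, so that multiplication by $\beta$ becomes $(\beta,A)$. Here $|\det A|=\beta^{-1}$, and we choose a norm on $E$ with $\|A\|<1$.

Let $x^\gamma$ denote the deck transformation of $\hat S$ given by $\gamma$. Fix a zero $o\in\hat S$, and write $\rho$ also for the lift fixing $o$. Normalizing $\Psi$ to vanish there, it lifts to a proper surjection $\hat\Psi=(h,k):\hat S\to\R\times E$ with
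$$\hat\Psi\circ x^\gamma=\hat\Psi+(\gamma,\gamma^*),\qquad h\circ\rho=\beta h,\qquad k\circ\rho=Ak.$$
The map $k$ is constant on horizontal leaves. The first coordinate is indeed the primitive $h$ of $\eta^u$, because the difference is bounded and is multiplied by $\beta$ under $\rho$. We call $h$ the \emph{height}.

\paragraph*{\bf Sheets} We ignore the countably many heights of zeros, which include $\Gamma$. Every other level set $h^{-1}(t)$ is a disjoint union of properly embedded vertical lines, which we call \emph{sheets}.

\subsection{The graph of rectangles} As in~\cite[\S3.2--3.3]{ABHH}, choose a vertical segment issuing from the image of $o$ whose first return rectangles form a Markov partition. Their horizontal sides lie in finitely many initial segments of separatrices, and their horizontal lengths $\ell_a>0$ generate $\Gamma$.

Let $G$ be the graph with vertex set $\Gamma$ and an edge $e=(\gamma,a)$ from $\gamma$ to $\gamma+\ell_a$ for each $\gamma$ and $a$. Vertices correspond to lifts of the segment. The edge $e$ corresponds to a closed rectangle $R_e\subset\hat S$, whose interior has heights $J_e=(\gamma,\gamma+\ell_a)$. We draw $G$ equivariantly in $\hat S$, with $e$ running along $R_e$. Its complementary regions are disks, so every class in $H_1(\hat S;\Z)$ is represented by a cycle of $G$.

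The rectangle $\rho(R_e)$ runs along an increasing edge path $\sigma(e)$. This defines a map $\sigma$ on chains, which induces $\rho$ on homology. For $t\in J_e$, let $e_n(t)$ be the edge of $\sigma^n(e)$ at height $\beta^nt$.

\begin{lemma}\label{lem:merge}
Let $t\in J_e\cap J_{e'}$. The same sheet at height $t$ crosses $R_e$ and $R_{e'}$ if and only if $e_n(t)=e'_n(t)$ for some $n\ge0$.
\end{lemma}
\begin{proof}
The condition is sufficient because $\rho$ permutes sheets. Conversely, take a compact segment of the sheet which contains both crossings. Its projection to $S$ avoids the zeros, while $\rho^{-n}$ shrinks the horizontal sides of the rectangles to the zeros. So for large $n$ its image under $\rho^n$ meets no horizontal side, and lies in one rectangle.
\end{proof}

\paragraph*{\bf The degree} The number $m$ in the next result is the \emph{coincidence rank} of Barge-Kwapisz~\cite{BK1}. We give a direct proof in our setting.

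\begin{Prop}\label{prop:degree}
There is an integer $m\ge1$ with the following properties.
\begin{enumerate}
\item For almost every $t$ there are $m$ sheets at height $t$, and $k$ maps each of them onto $E$.
\item For almost every $(t,y)$, the fiber $\hat\Psi^{-1}(t,y)$ has exactly one point on each sheet at height $t$.
\item $\Psi$ is a measurable isomorphism if and only if $m=1$.
\end{enumerate}
\end{Prop}
\begin{proof}
By properness and equivariance, each fiber meets at most $M$ rectangles, for some constant $M$. If $p,p'$ are in one fiber and $\rho^{-n}p,\rho^{-n}p'$ are in one rectangle, then $p$ and $p'$ are joined by a vertical segment of length $O(\beta^{-n})$. For $p\ne p'$ this fails for all large $n$. Hence fibers have at most $M$ points.

If two points of a fiber lie on one sheet, then the least distance between points of the fiber tends to $0$ under forward iteration. By Poincar\'e recurrence on $\TT^d$, this happens only for a null set of fibers.

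The compact sets $k(R_e)$ cover $E$, so one of them contains a ball $B(y_0,2\epsilon)$. Let $O$ be the non-empty open set of interior points $p$ of this rectangle with $|k(p)-y_0|<\epsilon$. If $\rho^np$ lies in a translate of $O$, the image of the sheet through $p$ contains $k(p)+A^{-n}B(0,\epsilon)$. By ergodicity this occurs for infinitely many $n\ge0$, for almost every $p$. By Fubini's theorem, for almost every $t$ all sheets at height $t$ map onto $E$.

So almost every fiber has exactly one point on each sheet of its level. The number of sheets is therefore a bounded measurable function of $t$. It is invariant under the dense group $\Gamma$, so it is almost everywhere constant. This proves (1) and (2).

The map $\Psi$ preserves normalized measure, because the linear flow is uniquely ergodic. So it is an isomorphism if $m=1$. For the converse, note that vertical segments of length $1$ have $k$-images of bounded diameter. Those of length $\beta^{-n}$ therefore have images of measure $O(\beta^{-n})$, and $\Psi$ takes null sets to null sets. If $\Psi$ is injective off a null set, almost every fiber avoids that set, and $m=1$.
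\end{proof}

\section{Intersecting cycles with sheets}\label{sec:sheets}

\paragraph*{\bf Proof strategy and outline} We record the intersection numbers of a cycle with all the sheets. These vanish for every cycle exactly when $m=1$. On the other hand, the $m$ horizontal lines through a typical fiber cross every sheet exactly once, and we use them to build $d-1$ independent cycles for which the intersection numbers vanish. The idea of moving a whole fiber as a single object appears in Barge's work on coincidence rank~\cite{Ba}.

\subsection{The map $\Theta$} Let $\mathcal T$ be the space of sheets. It is measurably $\R\times\{1,\dots,m\}$, and we put
$$\|\theta\|=\int_\R\ \sum_{L\subset h^{-1}(t)}|\theta(L)|\,dt\qquad\text{for }\theta\in L^1(\mathcal T).$$
Each $x^\gamma$ acts on $L^1(\mathcal T)$ isometrically by push-forward, and $\|\rho\theta\|=\beta\|\theta\|$. Write elements of $\Lambda$ as $P=\sum P_\gamma x^\gamma$, and set
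$$|P|=\sum|P_\gamma|,\qquad \bar P=\sum P_\gamma x^{-\gamma},\qquad \rho(P)=\sum P_\gamma x^{\beta\gamma}.$$

For an edge $e$, let $\Theta e$ be the indicator function of the set of sheets which cross $R_e$. This extends to a $\Lambda$-linear map on chains with $\Theta\sigma=\rho\Theta$. For a cycle $c$, the value $\Theta c(L)$ is the intersection number of $c$ with $L$. So $\Theta$ is defined on $H=H_1(\hat S;\Z)$. The values of $\Theta c$ on the sheets of any one level sum to zero.

\begin{lemma}\label{lem:theta}
The $\Lambda$-module $\Theta H$ is torsion-free. It is zero if and only if $m=1$.
\end{lemma}
\begin{proof}
Let $\theta\in\Theta H$ and $P\in\Lambda$ be non-zero. Let $b<\infty$ be the essential supremum of the height on the support of $\theta$, and let $\gamma$ be the largest exponent in $P$. At heights just below $b+\gamma$ we have $P\theta=P_\gamma x^\gamma\theta$. Hence $P\theta\ne0$.

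If $m=1$, the zero sum condition gives $\Theta H=0$. Suppose $m\ge2$, and let $e,e'$ be crossed by different sheets at height $t$. As the $\ell_a$ are positive and generate $\Gamma$, any two vertices are joined by increasing paths to a common vertex, and also by decreasing paths to a common vertex. So $e-e'$ can be completed to a cycle $c$ with no other edge at height $t$, and $\Theta c$ is non-zero on that level. There are countably many cycles, so one of them works for a set of $t$ of positive measure.
\end{proof}

Let $U\subset H$ be the kernel of $\Theta$, and put
$$\UU=U\otimes_\Lambda\K\subset\HH,\qquad \NN=\HH/\UU.$$
The map $\rho$ acts bijectively on each of these. By Lemma~\ref{lem:theta}, $\Theta H$ embeds in $\NN$, and $m=1$ if and only if $\NN=0$.

\paragraph*{\bf The intersection form} For chains $a,b$ in general position in $\hat S$, put
$$\langle a,b\rangle=\sum_{\gamma\in\Gamma}(a\cdot x^\gamma b)\,x^\gamma\in\Lambda.$$
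Then $\langle Pa,Qb\rangle=P\bar Q\langle a,b\rangle$. By Poincar\'e duality with local coefficients in $\K$, this gives a non-degenerate skew-Hermitian form on $\HH$. It satisfies $\langle\rho a,\rho b\rangle=\rho\langle a,b\rangle$.

Let $\mathfrak a\subset\Lambda$ be the ideal generated by all $x^\gamma-1$. Modulo $\mathfrak a$, the pairing $\langle a,b\rangle$ is the intersection number of the projections of $a$ and $b$ to $S$. If $\gamma_1,\dots,\gamma_d\in\Gamma$ are independent, the elements $z_i=x^{\gamma_i}-1$ are local coordinates at the trivial character of $\Gamma$. Each non-zero $P\in\Lambda$ then has a lowest order homogeneous part in $\Q[z_1,\dots,z_d]$, its \emph{leading term}. Leading terms are multiplicative.

\subsection{Cycles made of whole fibers}

\begin{Prop}\label{prop:transfer}
There are independent $\gamma_1,\dots,\gamma_d\in\Gamma$, classes $u_2,\dots,u_d\in U$ and $c_1,\dots,c_d\in H$, and an integer $\nu\ne0$, such that
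\begin{equation}\label{eq:leading}
\langle u_i,u_j\rangle\in\mathfrak a^2\qquad\text{and}\qquad\langle u_i,c_j\rangle\equiv\nu\,(z_1\delta_{ij}-z_i\delta_{1j})\pmod{\mathfrak a^2}.
\end{equation}
In particular, $\dim\UU\ge d-1$.
\end{Prop}
\begin{proof}
Fix a height $t_0$ as in Proposition~\ref{prop:degree}(1). Applying Baire's theorem to one sheet after another, we find edges $e_1,\dots,e_m$, crossed by the $m$ different sheets at height $t_0$, such that all the sets $k(R_{e_l})$ contain a common open ball $D$.

Let $\gamma\in\Gamma$ be larger than all the $\ell_a$, with $\gamma^*$ so small that $D$ meets $D+\gamma^*$. Choose $y\in D\cap(D+\gamma^*)$ which is not the image of a zero, and such that Proposition~\ref{prop:degree}(2) holds at $(t,y)$ for almost every $t$. Then $k^{-1}(y)$ consists of $m$ complete horizontal lines, which avoid the horizontal sides of all rectangles. Together they cross almost every sheet exactly once.

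Each $R_{e_l}$ is crossed by one of these lines. No line crosses two of them, since they share the height $t_0$. The same holds for the rectangles $x^\gamma R_{e_l}$. So the lines give $m$ edge paths from the initial vertices of the $e_l$ to the initial vertices of the $x^\gamma e_l$, in some order. Let $\tau_\gamma$ be the sum of these paths and $\mu$ the sum of the initial vertices of the $e_l$. Then
\begin{equation}\label{eq:tau}
\partial\tau_\gamma=(x^\gamma-1)\mu,\qquad\Theta\tau_\gamma=(x^\gamma-1)\zeta,\qquad\text{where }\zeta=\mathbf 1_{\{h<t_0\}}\Big(1-\sum_l\Theta e_l\Big).
\end{equation}
Indeed, the parts of the lines between heights $t_0$ and $t_0+\gamma$ contribute $(x^\gamma-1)\mathbf 1_{\{h<t_0\}}$. To obtain $\tau_\gamma$ we add the parts of the $e_l$ below $t_0$ and remove their translates.

Neither $\mu$ nor $\zeta$ depends on $\gamma$. The conditions on $\gamma$ hold for $\gamma_i=\beta^{n+i}\ell_a$, $1\le i\le d$, if $n$ is large, and these elements are independent. Write $\tau_i=\tau_{\gamma_i}$ and put
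$$u_i=z_1\tau_i-z_i\tau_1.$$
By \eqref{eq:tau}, $u_i$ is a cycle and $\Theta u_i=0$. Computing with two copies of $G$ in general position gives $\langle u_i,u_j\rangle\in\mathfrak a^2$.

The chain $\tau_i$ projects to a cycle in $S$ with horizontal period $m\gamma_i$. Let $\xi_j\in V$ be the rational class which gives the coefficient of $\gamma_j$ in the horizontal period. After multiplying by a common denominator, the $\xi_j$ are Poincar\'e dual to closed curves. These curves have horizontal period zero because $V$ is isotropic, so they lift to closed curves $c_j$ in $\hat S$. Then $\langle\tau_i,c_j\rangle\equiv\nu\delta_{ij}\pmod{\mathfrak a}$ for some $\nu\ne0$, which gives \eqref{eq:leading}.

Finally, $\det(\langle u_i,c_j\rangle)_{2\le i,j\le d}$ has leading term $(\nu z_1)^{d-1}$. So the $u_i$ are independent over $\K$.
\end{proof}

\section{Growth in twisted homology}\label{sec:growth}

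\paragraph*{\bf Slow vectors} Let $W$ be one of the spaces $\HH,\UU,\NN$. We say $v\in W$ is \emph{slow} if there are $v_1,\dots,v_s\in W$ and $\kappa<\beta$ such that for all $n\ge0$,
$$\rho^nv=\sum_iP_{n,i}v_i\qquad\text{with }P_{n,i}\in\Lambda\text{ and }|P_{n,i}|=O(\kappa^n).$$
If $v$ is slow and $Q\in\Lambda$, then $Qv$ is slow, because $|\rho^n(Q)|=|Q|$. We will show that $\UU$ is spanned by slow vectors, while $\NN$ contains none except $0$. The first statement is an application of Solomyak's method of overlaps~\cite{So}.

\begin{Prop}\label{prop:slow}
Every element of $U$ is slow in $\UU$.
\end{Prop}
\begin{proof}
Let $c$ be a cycle of $G$ with $\Theta c=0$. We show that the sum $|\sigma^nc|$ of the absolute values of the coefficients of $\sigma^nc$ is $O(\kappa^n)$ for some $\kappa<\beta$. This suffices. The chains form a free $\Lambda$-module on the edges $(0,a)$. The map from cycles killed by $\Theta$ to $\UU$ extends $\K$-linearly to all chains, and we take the $v_i$ to be the images of these edges.

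An \emph{overlap} is a pair of edges $e=(\gamma,a)$, $e'=(\gamma',a')$ with $J_e\cap J_{e'}\ne\emptyset$. Its \emph{offset} is $|\gamma^*-\gamma'^*|$, and it is a \emph{coincidence} if $e=e'$. Its \emph{descendants} of generation $n$ are the overlaps $(e_n(t),e'_n(t))$. If an overlap has offset at most $R$, its children have offset at most $\|A\|R+C$, with $C$ depending only on $\sigma$. So the descendants of overlaps of edges of $c$ have bounded offset. As $\Gamma$ is a lattice in $\R\times E$, there are finitely many of them up to translation.

Call an overlap \emph{good} if it has a descendant which is a coincidence. By finiteness, there are $n_0$ and $\epsilon>0$ such that each of our good overlaps becomes a coincidence after $n_0$ steps on at least a proportion $\epsilon$ of its interval. Let $B_n$ be the set of $t$ for which $(e_n(t),e'_n(t))$ is good but not a coincidence, for some edges $e,e'$ of $c$. Then $B_n$ has measure $O((1-\epsilon)^{n/n_0})$.

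Suppose $t\notin B_n$. By Lemma~\ref{lem:merge}, two edges of $c$ at height $t$ satisfy $e_n(t)=e'_n(t)$ exactly when they are crossed by the same sheet. So the coefficients of $\sigma^nc$ at height $\beta^nt$ are values of $\Theta c$, and they vanish for almost every such $t$. For $t\in B_n$ their absolute values sum to at most $|c|$. Integrating over heights,
$$\big(\min_a\ell_a\big)\,|\sigma^nc|\le\beta^n\,|c|\operatorname{Leb}(B_n).\qedhere$$
\end{proof}

\paragraph*{\bf Invariant ideals} We need a theorem of Bergman~\cite{Be}. \emph{Suppose no positive power of an automorphism of $\Z^d$ preserves a non-zero subgroup of infinite index. Then every non-zero ideal of $\Q[\Z^d]$ invariant under this automorphism has finite codimension.} It applies to multiplication by $\beta$ on $\Gamma$, because all positive powers of a Pisot number have the same degree.

\begin{Prop}\label{prop:fast}
The only slow vector in $\NN$ is $0$.
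\end{Prop}
\begin{proof}
Let $\theta$ be slow. Clearing denominators, we may assume $\theta\in\Theta H$. We will show that $\theta$ moves continuously under a finite index subgroup of $\Gamma$, and then apply ergodicity.

\emph{Step 1: an invariant ideal.} Let $\mathfrak b$ be the set of $P\in\Q[\Gamma]$ for which $\|\rho^{-n}(P)\theta\|$ decays exponentially as $n\to\infty$. This is an ideal, and $\rho(\mathfrak b)=\mathfrak b$. Choose $P\ne0$ with $Pv_i\in\Theta H$ for the vectors $v_i$ in the definition of slowness. Then
$$\|\rho^{-n}(P)\theta\|=\beta^{-n}\|P\rho^n\theta\|\le\beta^{-n}\sum_i|P_{n,i}|\,\|Pv_i\|=O((\kappa/\beta)^n),$$
so $\mathfrak b\ne0$. By Bergman's theorem, the zero set of $\mathfrak b$ in $\operatorname{Hom}(\Gamma,\mathbb C^*)$ is finite. It is fixed pointwise by some $\rho^j$ with $j\ge1$, so its elements are trivial on the finite index subgroup $\Gamma_0=(\beta^j-1)\Gamma$. By the Nullstellensatz, for each $\gamma\in\Gamma_0$ some power $(x^\gamma-1)^s$ lies in $\mathfrak b$.

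Any linear isometry $X$ satisfies
$$\|(X-1)\xi\|\le\tfrac2N\|\xi\|+\tfrac N2\|(X-1)^2\xi\|\qquad(N\ge1),$$
because $N(X-1)=(X^N-1)-\sum_{i<N}(X^i-1)(X-1)$. If $s\ge2$, apply this with $X=x^{\beta^{-n}\gamma}$, $\xi=(X-1)^{s-2}\theta$, and $N$ growing at a small exponential rate in $n$. We get $(x^\gamma-1)^{s-1}\in\mathfrak b$. Therefore $x^\gamma-1\in\mathfrak b$ for all $\gamma\in\Gamma_0$.

\emph{Step 2: continuity.} Let $\gamma\in\Gamma_0$ with $|\gamma|\le\beta^{-n_1}$. For $n\ge n_1$, choose a point $\alpha_n$ of the lattice $\Gamma_0$ within a fixed distance of $(0,A^n\gamma^*)$. We can take $\alpha_{n_1}=\beta^{n_1}\gamma$, and $\alpha_n=0$ for large $n$. The digits $\varepsilon_n=\alpha_n-\beta^{-1}\alpha_{n+1}$ are bounded in $\R\times E$, so they lie in a finite subset of $\Gamma_0$ independent of $\gamma$. We have a finite expansion $\gamma=\sum_{n\ge n_1}\beta^{-n}\varepsilon_n$, and so
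$$\|x^\gamma\theta-\theta\|\le\sum_{n\ge n_1}\|\rho^{-n}(x^{\varepsilon_n}-1)\,\theta\|.$$
By Step 1 this tends to $0$ as $n_1\to\infty$, uniformly in $\gamma$. Hence $\gamma\mapsto x^\gamma\theta$ extends from the dense subgroup $\Gamma_0$ to a continuous map $t\mapsto\theta_t$ from $\R$ to $L^1(\mathcal T)$. It satisfies $\theta_{t+\gamma}=x^\gamma\theta_t$ for $\gamma\in\Gamma_0$.

\emph{Step 3: ergodicity.} Take a jointly measurable version of $\theta_t(L)$, and put $F_b(L)=\theta_{h(L)-b}(L)$. For almost every $b$, the function $F_b$ is $\Gamma_0$-invariant. It thus defines a function on the connected finite cover $\hat S/\Gamma_0$ which is invariant under the vertical flow, and so it equals a constant $f(b)$. By Fubini's theorem, $\theta_t(L)=f(h(L)-t)$ for almost every $(t,L)$. So for almost every $t$, and then by continuity for $t=0$, the function $\theta_t$ depends only on the height. Since the values of $\theta$ on each level sum to zero, $\theta=0$.
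\end{proof}

\begin{lemma}\label{lem:line}
Let $\rho$ act semilinearly on a $\K$-line, and let $M\ne0$ be a finitely generated $\Lambda$-submodule with $\rho M=M$. There is a smallest cyclic module $\Lambda w$ containing $M$, and $\rho w=\pm x^\gamma w$ for some $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
The ring $\Lambda$ is a unique factorization domain, so we may take for $w$ a greatest common divisor of the generators of $M$. By minimality $\rho(\Lambda w)=\Lambda w$. The units of $\Lambda$ are the elements $\pm x^\gamma$.
\end{proof}

\begin{Cor}\label{cor:noline}
The space $\NN$ has no $\rho$-invariant line.
\end{Cor}
\begin{proof}
Since $\Lambda$ is Noetherian, Lemma~\ref{lem:line} would apply to the intersection of such a line with $\Theta H$. The resulting vector $w$ would be slow, contrary to Proposition~\ref{prop:fast}.
\end{proof}

\paragraph*{\bf Proving Theorem~\ref{thm:criterion}} If $\Psi$ is not an isomorphism, then $\NN\ne0$ by Proposition~\ref{prop:degree} and Lemma~\ref{lem:theta}. Corollary~\ref{cor:noline} gives $\dim\NN\ge2$, and Proposition~\ref{prop:transfer} gives $\dim\UU\ge d-1$. \qed

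\section{Genus three}\label{sec:three}

\paragraph*{\bf Proof strategy} Suppose $g=d=3$ and $\NN\ne0$. Since $\dim\HH=4$, we must have $\dim\UU=\dim\NN=2$. We will show that $\UU$ is Lagrangian, so that $\NN$ is its conjugate dual. A plane is dual to itself up to its determinant. This will carry slow vectors from $\UU$ to $\NN$, which is impossible.

\paragraph*{\bf The determinant of $\UU$} Let $M\subset\bigwedge^2\UU$ be the $\Lambda$-module generated by the $u\wedge u'$ with $u,u'\in U$. Let $w$ be given by Lemma~\ref{lem:line}, and write $\rho w=\epsilon w$ with $\epsilon=\pm x^\gamma$.

\begin{lemma}\label{lem:lagr}
We have $\UU^\perp=\UU$.
\end{lemma}
\begin{proof}
Gram determinants define a Hermitian form on $\bigwedge^2\UU$. Put $\Delta=\langle w,w\rangle\in\K$. Since $\epsilon\bar\epsilon=1$, we have $\rho(\Delta)=\Delta$. This forces $\Delta\in\Q$. Indeed, if $\Delta\ne0$, then $\rho$ preserves its numerator and denominator in lowest terms, up to units. But $\rho$ multiplies the diameter of a set of exponents by $\beta$. So both are monomials, and a monomial fixed by $\rho$ is constant.

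Take $u_2,u_3$ and $c_1,c_2,c_3$ from Proposition~\ref{prop:transfer}, and write $u_2\wedge u_3=Qw$ with $Q\in\Lambda$. For $j=1,2$, define a $\K$-linear functional on $\bigwedge^2\UU$ by
$$\lambda_j(u\wedge u')=\langle u,c_j\rangle\langle u',c_3\rangle-\langle u,c_3\rangle\langle u',c_j\rangle.$$
By \eqref{eq:leading}, the leading terms of $\lambda_1(u_2\wedge u_3)$ and $\lambda_2(u_2\wedge u_3)$ are $-\nu^2z_1z_2$ and $\nu^2z_1^2$. Each $\lambda_j^{-1}(\Lambda)$ is a cyclic module containing $M$, so $\lambda_j(w)\in\Lambda$. Hence the leading term of $Q$ divides both $z_1z_2$ and $z_1^2$, and has degree at most $1$.

Thus $Q\bar Q$ vanishes to order at most $2$ at the trivial character. On the other hand, \eqref{eq:leading} gives
$$Q\bar Q\,\Delta=\det\big(\langle u_i,u_j\rangle\big)_{i,j\in\{2,3\}}\in\mathfrak a^4.$$
As $\Delta$ is a constant, it is zero. So $\UU\cap\UU^\perp\ne0$, and the image of the invariant plane $\UU^\perp$ in $\NN$ has dimension at most $1$. By Corollary~\ref{cor:noline} this image is zero.
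\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose $\NN\ne0$. By Lemma~\ref{lem:lagr}, the intersection form gives a perfect pairing of $\UU$ with $\NN$. Define a bijection $j:\UU\to\NN$ by
$$u'\wedge u=\langle u',j(u)\rangle\,w\qquad\text{for all }u'\in\UU.$$
It is additive, and $j(Pu)=\bar Pj(u)$. Applying $\rho$ to the definition gives $j(\rho u)=\bar\epsilon\,\rho j(u)$. So $\rho^nj(u)=\epsilon_nj(\rho^nu)$ for some units $\epsilon_n$ of $\Lambda$.

By Proposition~\ref{prop:slow} we have $\rho^nu_2=\sum_iP_{n,i}v_i$, with $v_i\in\UU$, $|P_{n,i}|=O(\kappa^n)$ and $\kappa<\beta$. Then
$$\rho^nj(u_2)=\sum_i\epsilon_n\bar P_{n,i}\,j(v_i),$$
so $j(u_2)$ is a non-zero slow vector of $\NN$. This contradicts Proposition~\ref{prop:fast}. Hence $\NN=0$, so $m=1$ and $\Psi$ is a measurable isomorphism. For the stable flow, apply this to $\rho^{-1}$.
\end{proof}

\paragraph*{\bf Proving Corollary~\ref{cor:three}} Part (1) is the statement $m=1$. For (2), two points of $J$ are in the same $T$-orbit when they have lifts on the same sheet, and they differ by an element of $\Gamma$ when they have lifts of the same height. By (1) these conditions agree almost everywhere. For (3), use the conjugacy $\Psi\times\mathrm{id}$. \qed

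\section{Arnoux-Yoccoz surfaces of even genus}\label{sec:even}

The Arnoux-Yoccoz map of genus $g$ has as expansion factor the Pisot root of the irreducible polynomial $X^g-X^{g-1}-\dots-1$~\cite{AY}. Strenner~\cite[\S5]{St} showed that it is the lift of a pseudo-Anosov map of the closed non-orientable surface $N$ of genus $g+1$ to the orientation double cover $S\to N$; see also~\cite{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:even}]
If $S\to S'$ is a translation covering, the image of $H^1(S';\R)$ is a rational subspace containing $\eta^u$ and $\eta^s$. Such a subspace has dimension at least $2d=2g$. So $S'$ has genus $g$ and the covering is trivial.

The deck involution $\iota$ of $S\to N$ reverses orientation and preserves both measured foliations. Its derivative is thus $\operatorname{diag}(1,-1)$ or $\operatorname{diag}(-1,1)$. Replacing the map by its inverse if needed, we may assume that $\iota$ commutes with the unstable flow.

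Let $\psi:S\to\R/\Z$ be a continuous eigenfunction of this flow. Then $\psi\circ\iota-\psi$ is invariant, so it is a constant, and this constant is $0$ or $1/2$. Suppose it is $1/2$. Then $2\psi$ descends to $N$ and has odd winding number on every one-sided loop. But $H_1(N;\Z)$ is generated by one-sided loops $a_0,\dots,a_g$ with $2(a_0+\dots+a_g)=0$. So $g+1$ odd integers sum to zero, which is impossible for even $g$.

Hence all eigenfunctions are $\iota$-invariant, and they do not span $L^2(S)$.
\end{proof}

\section{Cubic examples not explained by coverings}\label{sec:tribo}

\paragraph*{\bf Proof strategy and outline} The Arnoux-Yoccoz interval exchange can be obtained by running around a tree associated to the Tribonacci substitution. Coulbois-Minervino~\cite{CM} explain that such a contour depends on cyclic orders at the branch points. Guided by this, we take an $r$-fold cover of the Tribonacci system and choose different cyclic orders in different copies. The cover survives measurably, but is no longer a covering of surfaces. We give a direct construction using the induction of Arnoux-Rauzy~\cite{AR}. In this section $\beta^3=\beta^2+\beta+1$.

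\subsection{Exchanges of arcs} Take oriented circles $C_1,\dots,C_r$ of length $1$. Give each $C_i$ two partitions into arcs, $O_1^i,O_2^i,O_3^i$ and $I_1^i,I_2^i,I_3^i$, where the arcs of index $a$ have length $\beta^{-a}$. We require that $C_i$ reads, in cyclic order,
\begin{equation}\label{eq:order}
(O_2^i\cup O_3^i),\quad D^i,\quad I_2^i,\quad I_3^i,\quad F^i.
\end{equation}
The \emph{gaps} $D^i$ and $F^i$ have total length $\beta^{-1}-\beta^{-2}-\beta^{-3}=\beta^{-4}$. Put $\epsilon_i=1$ if $O^i_2$ precedes $O^i_3$ in the first block, and $\epsilon_i=-1$ otherwise.

Given permutations $\pi_1,\pi_2,\pi_3$ of $\{1,\dots,r\}$, let $T$ map $O_a^i$ onto $I_a^{\pi_ai}$ by cutting it at one point and exchanging the two pieces. A cut at an endpoint is called \emph{trivial}. For fixed \emph{discrete data} $(\pi,\epsilon)$, the gap lengths and cut positions range over a closed box of dimension $4r$. We choose the $\pi_a$ to generate the symmetric group $\mathfrak S_r$, and we take $\epsilon=(-1,1,\dots,1)$.

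\paragraph*{\bf Induction} Take the first return map of $T$ to $\bigcup_iO_1^i$, close each $O_1^i$ into a circle, and rescale by $\beta$. Call the result $\mathcal RT$. With $j=\pi_1i$, its arcs on the $i$th circle are
\begin{align*}
\tilde I_1^i&=I_2^i,&\tilde I_2^i&=I_3^i,&\tilde I_3^i&=F^iD^i,\\
\tilde O_1^i&=T^{-1}O_2^j,&\tilde O_2^i&=T^{-1}O_3^j,&\tilde O_3^i&=T^{-1}(D^jF^j).
\end{align*}
The return words give the Tribonacci substitution $\varsigma:1\mapsto12,\ 2\mapsto13,\ 3\mapsto1$. The maps onto $\tilde I^j_1$ and $\tilde I^j_2$ keep the cuts of the maps onto $I^j_2$ and $I^j_3$. The map onto $\tilde I_3^j$ exchanges $D^j$ and $F^j$. The new discrete data are $(\pi_2\pi_1,\pi_3\pi_1,\pi_1)$ and $\tilde\epsilon_i=\epsilon_{\pi_1i}$. So $\mathcal RT$ is of the same form as $T$, provided it satisfies \eqref{eq:order}. We refer to $\mathcal R^nT$ as \emph{level} $n$.

\begin{lemma}\label{lem:periodic}
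There is a $T$ with the chosen discrete data such that all levels satisfy \eqref{eq:order} and $\mathcal R^NT=T$ for some $N\ge1$. At every level, no gap is empty and no cut is trivial.
\end{lemma}
\begin{proof}
Induction is a bijection on the finite set of discrete data, so our data have some period $N$.

Any exchange $\tilde T$ satisfying \eqref{eq:order} can be induced from an exchange $T$, as follows. The cuts of $\tilde T$ prescribe the gaps of $T$ and its cuts of index $2$ and $3$. Let $p\in\tilde I_3^i$ be the junction of the two exchanged pieces, and let $p'\in\tilde O_3^i$ be the cut point. Then $p$ is where $O_1^i$ was closed up, and $p'$ is where it was cut. So the cut position in $O_1^i$ must be $\beta^{-1}$ times the distance from $p$ forward to $p'$, measured through $\tilde F^i$. By \eqref{eq:order}, this distance is an affine function of the parameters of $\tilde T$ with values in $[0,1]$.

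We thus have continuous maps between the boxes which invert $\mathcal R$. Brouwer's theorem, applied to the composition of $N$ of them, gives $T$.

Suppose the cut of the map $O_1^i\to I_1^j$ is trivial at level $n$, so that $p=p'$. By \eqref{eq:order}, $\tilde F^i$ is then empty and $p'$ is the left endpoint of $\tilde O_3^i$. That is,
\begin{equation}\label{eq:trivial}
F^i\text{ is empty at level }n+1,\qquad D^j\text{ is empty at level }n.
\end{equation}
Now suppose either gap of the $j$th circle is empty at level $n$. Then the map onto $I_3^j$ has a trivial cut at level $n+1$, and so does the map onto $I_1^j$ at level $n+3$. By \eqref{eq:trivial}, $D^j$ is empty at level $n+3$. Repeating this, $D^j$ is empty at level $n+3N$, hence at level $n$. The two gaps cannot both be empty, so no $F^j$ is ever empty.

By \eqref{eq:trivial}, no cut of index $1$ is ever trivial. An empty gap or any other trivial cut would produce one within three steps.
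\end{proof}

\subsection{The surface} Take a cylinder over each $C_i$ and over each closed-up arc $O_a^i$, and glue them according to $T$. This gives a connected closed oriented surface $S$ with an oriented measured foliation, whose first return map to $C=\bigcup C_i$ is $T$. Each $C_i$ contributes two six-pronged saddles. The three endpoints of its $O$-arcs flow into a \emph{splitting} saddle, and the three endpoints of its $I$-arcs come from a \emph{merging} saddle. So $S$ has genus $2r+1$.

As no gap is empty and no cut is trivial, every separatrix crosses the cores of the cylinders over the $O_1^i$ before it can reach another saddle. So the same foliated surface is the suspension of $\mathcal RT$, with the same splitting and merging saddles. Hence $\mathcal R^NT=T$ gives a homeomorphism $f$ of $S$, preserving orientations and the foliation, which contracts transversals by $\beta^{-N}$.

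Put $(\ell_1,\ell_2,\ell_3)=(1,\beta-1,\beta^{-1})$. These are the natural tile lengths for $\varsigma$, and they form a basis of $\Z[\beta]$.

\begin{lemma}\label{lem:surface}
The foliation is the horizontal foliation of a translation structure on $S$, with a pseudo-Anosov map of derivative $\operatorname{diag}(\beta^N,\beta^{-N})$, and with $\Gamma=\Z[\beta]$. There is a piecewise translation $\iota$ conjugating the special flow over $T$ with roof $\ell_a$ on the arcs $O_a^i$ to the horizontal flow.
\end{lemma}
\begin{proof}
We work in cohomology relative to the saddles. Let $o_a$ be the class which counts crossings of the cylinders over the arcs $O_a^i$. Let $\delta$ be the coboundary of the indicator function of the splitting saddles. Then $o_1+o_2+o_3+\delta$ counts crossings of $C$. At the next level,
$$\tilde o_1=o_2,\qquad\tilde o_2=o_3,\qquad\tilde o_3=o_1-o_2-o_3-\delta.$$
Substituting shows that $\eta=\sum_a\ell_ao_a+(\beta-1)^{-1}\delta$ satisfies $\tilde\eta=\beta^{-1}\eta$. Therefore $f^*\eta=\beta^N\eta$.

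A saddle connection would be periodic under $f$, so $\eta$ would vanish on it. If its ends are saddles of the same kind, its period is a non-empty sum of the $\ell_a$, and is positive. Otherwise its period lies in $\pm(\beta-1)^{-1}+\Z[\beta]$. This set does not contain $0$, since $\beta-1$ has norm $2$. So there are no saddle connections.

By Thurston's theorem~\cite[Expos\'e 9]{FLP}, a homeomorphism which scales such a foliation by a factor other than $1$ is isotopic to a pseudo-Anosov map preserving it. The foliation is oriented, so we obtain a translation structure. The eigenvalue $\beta^N$ is simple, so after rescaling, $\eta^u=\eta$ in absolute cohomology. The two flows then have the same return map to a short transversal, with the same return times, because these times are absolute periods. This gives $\iota$.

The horizontal periods are the $\ell$-lengths of those elements of the free group on $\{1,2,3\}$ which fix the index $1$ under $\pi$. For $r\ge3$ the commutator subgroup of $\mathfrak S_r$ is transitive, so these elements map onto the abelianization $\Z^3$. Thus $\Gamma=\Z[\beta]$.
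\end{proof}

\subsection{Proving Theorem~\ref{thm:tribo}}

\paragraph*{\bf The fibers} Code each $T$-orbit by the indices $a$ of the arcs $O_a^i$ it visits. By induction the codes lie in the Tribonacci subshift, so the horizontal flow factors onto the Tribonacci tiling flow. By Rauzy's theorem~\cite{Ra} (see~\cite{BK1} for flows), the latter is isomorphic to the linear flow on $(\Z[\beta]\otimes\R)/\Z[\beta]$. By Lemma~\ref{lem:surface} this is also the target of $\Psi$, and two factor maps onto it differ by a translation. So, off a null subset of $C$ and for small $t>0$,
\begin{equation}\label{eq:code}
\Psi\iota(x,t)=\Psi\iota(x',t)\quad\Longleftrightarrow\quad x\text{ and }x'\text{ have the same code}.
\end{equation}

For each $n$ and $a$, the $r$ towers over the level $n$ arcs $O_a^i$ have equal widths and the same itinerary $\varsigma^n(a)$. Their floors at any given height lie in the $r$ different circles. Hence the code has the same distribution on every $C_i$. By \eqref{eq:code}, almost every fiber of $\Psi$ has at least $r$ points.

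\paragraph*{\bf A quotient would give an isometry} Suppose $q:S\to S'$ is a flat quotient with pure discrete spectrum. Then $q$ is almost everywhere a function of $\Psi$. Couple the Lebesgue measures on $C_1$ and $C_2$ so that the codes agree. For a suitable small $t_0$, the coupling is carried by the set of $(x,x')$ with $q\iota(x,t_0)=q\iota(x',t_0)$. Since $q\iota$ is a piecewise isometry, this set is a finite union of points and segments of slope $\pm1$. One segment has positive measure. It is the graph of an isometry $\varphi:J\to C_2$, where $J\subset C_1$ is an open arc. We may shrink it, keeping positive measure, so that $\iota(\cdot,t_0)$ is continuous on $J$ and on $\varphi(J)$.

The fiber product $\{(p,p'):q(p)=q(p')\}$ is a finite union of translation surfaces covering $S$. Its horizontal flow has no closed orbit, so it decomposes into finitely many minimal components. The continuous invariant function $\Psi(p)-\Psi(p')$ therefore takes finitely many values, and so it vanishes along the whole graph of $\varphi$. By \eqref{eq:code}, $x$ and $\varphi(x)$ have the same code for almost every $x\in J$.

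\paragraph*{\bf Comparing cyclic orders} We first note that points sufficiently close to an endpoint of an $I$-arc have codes beginning with $\varsigma^n(1)$, for any given $n$. Indeed, these endpoints persist under induction and are interior to $\bigcup_iO^i_1$ at every level.

Fix $\tau\in\mathfrak S_r$. The $\mathfrak S_r$-cover of $S$ defined by $\pi$ is connected and has no horizontal saddle connections, so its separatrices are dense. Hence there are $x\in J$ and $n\ge1$ such that $T^nx$ is the common endpoint of $O_2^{\tau(1)}$ and $O_3^{\tau(1)}$, and the itinerary $w$ of $x$ up to time $n$ has permutation $\tau$. The map $T^n$ is continuous at $x$, and the codes on the two sides of $x$ begin with $w2$ and $w3$. The same is then true on the two sides of $\varphi(x)$.

We claim that the orbit of $\varphi(x)$ meets no discontinuity before time $n$. The first one could not be an endpoint of an $O$-arc, because both sides have itinerary $w$. So it would be a cut point, and its two sides would be sent to the two ends of an $I$-arc. Their codes would then agree for arbitrarily long, a contradiction.

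Thus $T^n\varphi(x)$ is the common endpoint of $O_2^{\tau(2)}$ and $O_3^{\tau(2)}$. Comparing orientations, the slope of $\varphi$ equals $\epsilon_{\tau(1)}\epsilon_{\tau(2)}$. This holds for every $\tau$, yet $\epsilon_1\epsilon_2=-1$ and $\epsilon_2\epsilon_3=1$. So no such $q$ exists. \qed

\end{document}
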